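\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Private Gaussian Mean Testing by Deleting Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Narayanan's theorem \cite{Nar22} that testing the mean of a $d$-dimensional Gaussian with known covariance, at distance $\alpha$ and with $(\eps,0)$-differential privacy, has sample complexity
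\[
\tilde\Theta\left(\frac{d^{1/2}}{\alpha^2}+\frac{d^{1/3}}{\alpha^{4/3}\,\eps^{2/3}}+\frac{1}{\alpha\,\eps}\right).
\]
The upper and lower bounds each take under a page. The upper bound rests on one observation: the sums of two overlapping sets of samples of equal size have nearly the same length, whatever the mean is. We need no bounds on the entries, rows or submatrices of the Gram matrix, no Lipschitz extension, and no search over the size of the mean.

With two more pages, we attain the same sample complexity in polynomial time. This removes the term $d^{1/4}/(\alpha\eps)$ from the efficient bound of \cite{Nar22}.
\end{abstract}

\section{Introduction}

A hypothesis test reduces a dataset to one bit, but even that bit can betray a person whose record was used. Differential privacy \cite{DMNS06} prevents this by limiting the influence of each record on the answer. When records have many features, the number of samples that a private test needs depends on how this limit interacts with the dimension.

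The basic example is deciding whether a high-dimensional Gaussian has a prescribed mean. Following Canonne et al.~\cite{CKMUZ20}, Narayanan \cite{Nar22} determined the private sample complexity of this problem up to logarithmic factors, and gave a polynomial-time test that uses more samples. In this paper, we address two questions.
\begin{enumerate}
\item Does the optimal sample complexity have a short, direct proof?
\item Can a polynomial-time test attain it?
\end{enumerate}
We answer both affirmatively, with tests that count how many samples must be deleted before the data look like the null hypothesis.

\subsection{Private Hypothesis Testing}

Two datasets in $(\BR^d)^N$ are \emph{neighbors} if they agree in all but at most one sample.

\begin{definition}[Differential Privacy \cite{DMNS06}]
A randomized algorithm $\cA:(\BR^d)^N\to\{0,1\}$ is $(\eps,\delta)$-\emph{differentially private} (DP) if $\BP[\cA(X')=b]\le e^{\eps}\,\BP[\cA(X)=b]+\delta$ for all neighbors $X,X'$ and both $b\in\{0,1\}$.
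\end{definition}

\begin{definition}
Let $\cH_0,\cH_1$ be disjoint classes of distributions. We say that $\cA$ $(\eps,\delta)$-\emph{privately distinguishes} them if it is $(\eps,\delta)$-DP and, given $N$ i.i.d.\ samples from any member of $\cH_b$, outputs $b$ with probability at least $2/3$.
\end{definition}

\subsection{Our Results}

Fix $\mu^*\in\BR^d$, a known positive definite matrix $\Sigma$, and $0<\alpha,\eps\le\frac12$. Throughout,
\[
\cH_0=\{\cN(\mu^*,\Sigma)\},\qquad
\cH_1=\Big\{\cN(\mu,\Sigma):\sqrt{(\mu-\mu^*)^\top\Sigma^{-1}(\mu-\mu^*)}\ge\alpha\Big\},
\]
and
\[
F:=\frac{d^{1/2}}{\alpha^2}+\frac{d^{1/3}}{\alpha^{4/3}\,\eps^{2/3}}+\frac{1}{\alpha\,\eps}.
\]
Our first two theorems are the matching bounds of \cite{Nar22}, with the logarithmic factor and the constant made explicit.

\begin{theorem}[Inefficient Upper Bound]\label{thm:slow}
Some algorithm $(\eps,0)$-privately distinguishes $\cH_0$ from $\cH_1$ with $N=O(F\sqrt{\log F})$ samples.
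\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Every algorithm that $(0,\eps)$-privately distinguishes $\cH_0$ from $\cH_1$ uses $N\ge F/5$ samples.
\end{theorem}

Since $1-e^{-\eps}\le\eps$, an $(\eps,0)$-DP algorithm is also $(0,\eps)$-DP. So the sample complexity is $\tilde\Theta(F)$ under either notion. Our third theorem appears to be new.

\begin{theorem}[Efficient Upper Bound]\label{thm:fast}
Some polynomial-time algorithm $(\eps,0)$-privately distinguishes $\cH_0$ from $\cH_1$ with $N=O(F\log F)$ samples.
\end{theorem}

The efficient test of \cite{Nar22} uses $\tilde O\big(\frac{d^{1/2}}{\alpha^2}+\frac{d^{1/4}}{\alpha\eps}\big)$ samples. The middle term of $F$ is a weighted geometric mean of these two terms, so Theorem~\ref{thm:fast} implies that bound. It improves on it by a factor of $d^{1/4}$, up to logarithms, once $\eps$ is small enough. We do not revisit the extensions in \cite{Nar22} to unknown covariance, product distributions and tolerant testing.

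\subsection{Related Work}

The upper bound of \cite{Nar22}, which repairs and sharpens an argument of \cite{CKMUZ20}, works with the squared length of the sum of the samples. It first reduces to means of length between $\alpha$ and $2\alpha$. It then bounds the entries, row sums and principal submatrix sums of the Gram matrix, deduces that a clipped statistic is Lipschitz on typical datasets, and applies McShane's extension theorem. Hung \cite{Hun26} follows the same plan for subgaussian data.

The simplest earlier argument that we know is the account of Narayanan's tester by Canonne, Hopkins, Li, Liu and Narayanan \cite{CHLLN23}. It selects a large subset of the data in which every small partial sum has controlled length and controlled inner product with the rest, and compares two such subsets by expanding the square. The resulting robust test can be made private by a black-box conversion \cite{HKMN23,AUZ23}. Our proof also compares large subsets, but one symmetry argument replaces both conditions, the selection and the expansion, and it covers all means at once.

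The score in our inefficient test is not new. It is the binary case of the shifted inverse mechanism of Fang, Dong and Yi \cite{FDY22}, as applied to general functions by Linder, Raskhodnikova, Smith and Steinke \cite{LRSS25} and by Steinke and Steinke \cite{SS25}. The symmetry argument adapts Schechtman's method for bounding increments of norms of Gaussian vectors \cite{Sch06}.

The lower bound of \cite{Nar22} constructs an explicit coupling and applies a criterion of \cite{ASZ18}. Kim \cite{Kim26} and Hung \cite{Hun26} have since proved private testing lower bounds by transport inequalities, the latter using Marton's \cite{Mar86}. Our proof is the dual form of that method, combined with Ingster's second moment calculation \cite{IS03}. We claim no new idea there, and include it so that the whole theorem is proved in one place.

As for efficient tests, \cite{CHLLN23} give a near-optimal \emph{robust} test based on filtering, but the black-box conversion to privacy does not preserve running time. The polynomial-time private tests of \cite{Hun26} are shown to be near-optimal when $\eps\gtrsim N^{-1/2}$. Using the value of a semidefinite relaxation as a low-sensitivity score is an idea from private estimation \cite{HKM22,HKMN23}.

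\subsection{Roadmap}

Section~\ref{sec:overview} outlines the arguments. Appendix~\ref{sec:prelim} collects textbook facts and two small reductions, and Appendix~\ref{sec:conc} proves our concentration bounds. Theorems~\ref{thm:slow}, \ref{thm:lower} and~\ref{thm:fast} are proved in Appendices~\ref{sec:slow}, \ref{sec:lower} and~\ref{sec:fast}. From Appendix~\ref{sec:conc}, Theorem~\ref{thm:slow} uses only Lemma~\ref{lem:subsets}.

\section{Technical Overview}\label{sec:overview}

Take $\mu^*=0$ and $\Sigma=I$. The sum of $n$ samples, divided by $\sqrt n$, has length $\sqrt{d+n\|\mu\|^2}\pm O(1)$. The two hypotheses are therefore separated by the gap
\[
g(n):=\sqrt{d+n\alpha^2}-\sqrt d .
\]
Up to constants, $n\ge F$ is the condition $g(n)\ge 1+1/(\eps\sqrt n)$. Both of our tests compute a score that one sample can change by $O(1)$, that vanishes under $\cH_0$, and that is at least $k\approx1/\eps$ under $\cH_1$.

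\paragraph{Theorem~\ref{thm:slow}:}
Run the non-private test on every set of $N-k$ samples, and let the score be the size of the smallest set of samples that meets all rejecting sets. We need all $\binom Nk$ tests to be correct simultaneously. A direct union bound would require a gap of $\sqrt{k\log N}$, which is too much. However, two of the sets differ in at most $k$ samples. Given the samples that they share, the lengths of their sums are i.i.d., with fluctuations $O(\sqrt k)$. Taking the union bound over these differences requires a gap of only $1+k\sqrt{(\log N)/N}$.

\paragraph{Theorem~\ref{thm:lower}:}
The probability that a private test outputs $1$ has bounded differences, so it is concentrated under $\cH_0$. By Cauchy--Schwarz, an alternative whose likelihood ratio has a small second moment cannot move it far.

\paragraph{Theorem~\ref{thm:fast}:}
The number of rows and columns that must be deleted to bring the top eigenvalue of a matrix below a threshold has a simple semidefinite relaxation. The top eigenvalue of the Gram matrix is insensitive to a weak mean, so we first append a constant coordinate to every sample. This plants a spike in the all-ones direction. As the theory of spiked matrices \cite{BBP05} suggests, a strong enough spike makes the top eigenvalue respond linearly to the length of the sample mean, and we prove this directly. By symmetry, the top eigenvector is spread over all samples, so many deletions are needed to undo the response.

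\appendix

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

A dataset is a matrix $X\in\BR^{N\times d}$ with rows $X^{(1)},\dots,X^{(N)}$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\circ$ for the entrywise product, and $\preceq$ for the semidefinite order. Logarithms are natural, and $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants. We set
\[
k:=\lceil 6/\eps\rceil,\qquad q:=\one/\sqrt N\in\BR^N,\qquad \Delta:=\sqrt{Nd}.
\]
Note that $12\le k\le 7/\eps$ and $F\ge12$.

\subsection{Preliminary Propositions}

We use three standard inequalities, one for each theorem.

\begin{proposition}[Gaussian concentration {\cite[Theorem 5.6]{BLM13}}]\label{prop:gauss}
If $G$ is a standard Gaussian vector and $f$ is $\ell$-Lipschitz, then $\BP[|f(G)-\BE f(G)|>x]\le2e^{-x^2/(2\ell^2)}$ for all $x>0$.
\end{proposition}

\begin{proposition}[Bounded differences {\cite[Section 6.1]{BLM13}}]\label{prop:mcd}
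Let $f$ be a mean-zero function of $n$ independent random variables, and suppose that changing any one of them changes $f$ by at most $c$. Then $\BE e^{\beta f}\le e^{\beta^2nc^2/8}$ for all $\beta\in\BR$.
\end{proposition}

\begin{proposition}[Singular values {\cite[Theorem II.13]{DS01}}]\label{prop:ds}
With probability at least $1-2e^{-x^2/2}$, all $\min(N,d)$ singular values of an $N\times d$ standard Gaussian matrix lie between $|\sqrt N-\sqrt d|-x$ and $\sqrt N+\sqrt d+x$.
\end{proposition}

We also record two calculations.

\begin{proposition}\label{prop:length}
If $\xi\sim\cN(\nu,I_d)$ and $\rho=\sqrt{d+\|\nu\|^2}$, then $|\|\xi\|-\rho|\le20$ with probability at least $0.99$.
\end{proposition}
\begin{proof}
The variable $\|\xi\|^2$ has mean $\rho^2$ and variance $2d+4\|\nu\|^2\le4\rho^2$. Apply Chebyshev's inequality, and use $|\|\xi\|-\rho|\le|\|\xi\|^2-\rho^2|/\rho$.
\end{proof}

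\begin{proposition}\label{prop:gap}
Let $g(n)=\sqrt{d+n\alpha^2}-\sqrt d$. If $K\ge1$ and $n\ge KF$, then $g(n)\ge\sqrt K/3$ and $g(n)\ge K/(3\eps\sqrt n)$.
\end{proposition}
\begin{proof}
We have $g(n)=n\alpha^2/(\sqrt{d+n\alpha^2}+\sqrt d)\ge\frac13\min(n\alpha^2/\sqrt d,\ \alpha\sqrt n)$. By the first term of $F$, both entries of the minimum are at least $\sqrt K$. After multiplication by $\eps\sqrt n$, they are at least $K^{3/2}$ and $K$, by the second and third terms of $F$ respectively.
\end{proof}

\subsection{Reductions}

The bijection $x\mapsto\Sigma^{-1/2}(x-\mu^*)$ acts on each sample separately, so we assume from now on that $\mu^*=0$ and $\Sigma=I$. Both upper bounds use the following.

\begin{proposition}\label{prop:score}
Suppose that a score $D(X)\ge0$ differs by at most $2$ on neighbors. Suppose also that, with probability at least $0.9$, it equals $0$ under $\cH_0$ and is at least $k$ under each member of $\cH_1$. Then outputting $1$ with probability $\frac15+\frac35\min(1,D(X)/k)$ distinguishes $\cH_0$ from $\cH_1$ with $(\eps,0)$-privacy.
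\end{proposition}
\begin{proof}
Each output has probability at least $1/5$. Passing to a neighbor changes this probability by at most $6/(5k)\le\eps/5$, and hence by a factor of at most $1+\eps\le e^\eps$. The answer is correct with probability at least $0.9\cdot0.8>2/3$.
\end{proof}

The score may also depend on randomness independent of the data, if the bound on neighbors holds for each value of that randomness.

\section{Concentration Bounds}\label{sec:conc}

The first lemma is the core of Theorem~\ref{thm:slow}. It makes no assumption on $\mu$.

\begin{lemma}\label{lem:subsets}
Let $X^{(1)},\dots,X^{(N)}$ be i.i.d.\ $\cN(\mu,I)$, where $N=m+k$ and $m\ge1$. For $T\subseteq[N]$ of size $m$, put $R_T=\|\sum_{i\in T}X^{(i)}\|/\sqrt m$. With probability at least $0.98$, every such $T$ satisfies
\[
\Big|R_T-\sqrt{d+m\|\mu\|^2}\Big|\le\eta:=20+3k\sqrt{(\log N)/m}.
\]
\end{lemma}
\begin{proof}
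Let $U=[m]$. By Proposition~\ref{prop:length}, $R_U$ is within $20$ of $\sqrt{d+m\|\mu\|^2}$ with probability at least $0.99$.

Now fix $T\ne U$ and let $j=|T\setminus U|=|U\setminus T|\le k$. Condition on the samples in $T\cap U$, and let $y$ be their sum plus $j\mu$. Then
\[
\sqrt m\,(R_T-R_U)=\|y+\sqrt j\,G\|-\|y+\sqrt j\,G'\|
\]
for independent standard Gaussian vectors $G,G'$. The right side has mean zero by symmetry, and is $\sqrt{2k}$-Lipschitz in $(G,G')$. By Proposition~\ref{prop:gauss}, its absolute value exceeds $3k\sqrt{\log N}$ with probability at most $2N^{-9k/4}$. There are at most $N^k$ sets $T$, and $2N^{-5k/4}\le0.01$.
\end{proof}

The remaining two lemmas are used only for Theorem~\ref{thm:fast}. Let $C_0=500$. Call $X\in\BR^{N\times d}$ \emph{regular} if
\begin{itemize}
\item each of its $\min(N,d)$ singular values $\sigma$ satisfies $|\sigma^2-N-d|\le C_0\Delta$, and
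\item $\sqrt d/C_0\le\|X^\top q\|\le C_0\sqrt d$.
\end{itemize}
Every regular $X$ satisfies
\begin{equation}\label{eq:floor}
XX^\top\succeq(d-C_0\Delta)I .
\end{equation}
This follows from the first condition if $N\le d$, and otherwise the scalar on the right is negative.

\begin{lemma}\label{lem:regular}
A standard Gaussian matrix is regular with probability at least $0.99$.
\end{lemma}
\begin{proof}
Take $x=4$ in Proposition~\ref{prop:ds} and square. Since $1,\sqrt N,\sqrt d\le\Delta$, we get $|\sigma^2-N-d|\le34\Delta$ for all $\sigma$, except with probability $2e^{-8}$. Next, $X^\top q\sim\cN(0,I_d)$. By Markov's inequality, its length exceeds $C_0\sqrt d$ with probability at most $C_0^{-2}$. Each coordinate lies in $[-2/C_0,2/C_0]$ with probability at most $2/C_0$. By Markov's inequality again, at least half of the coordinates lie outside this interval, except with probability $4/C_0$. This gives the lower bound on the length, and the failure probabilities sum to less than $0.01$.
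\end{proof}

\begin{lemma}\label{lem:flat}
Let $N\ge9$, and let $B$ be a random symmetric $N\times N$ matrix whose law is unchanged by conjugation by any orthogonal matrix fixing $q$. With probability at least $0.99$, $B$ has a unit top eigenvector $u$ with $\|u\|_\infty^2\le16(\log N)/N$.
\end{lemma}
\begin{proof}
Choose $u$ uniformly among the unit top eigenvectors. Its law is invariant under orthogonal matrices fixing $q$. So it is distributed as $bq+\sqrt{1-b^2}\,\zeta$, where $|b|\le1$ and $\zeta$ is uniform on the unit sphere of $q^\perp$. The spherical cap bound \cite[Lemma 2.2]{Bal97} gives $\BP[|\zeta_i|>x]\le2e^{-(N-1)x^2/2}$ for each $i$. Hence $\|\zeta\|_\infty\le3\sqrt{(\log N)/N}$ except with probability $2N^{-3}$. Finally, $\|q\|_\infty=1/\sqrt N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:slow}}\label{sec:slow}

\begin{proof}
Let $K=C\sqrt{\log F}$ for a large constant $C$, and set $m=\lceil KF\rceil$ and $N=m+k$. Define $R_T$ and $\eta$ as in Lemma~\ref{lem:subsets}, so that $2\eta\le40+42\sqrt{\log N}/(\eps\sqrt m)$. Since $\log N=O(\log C+\log F)$, Proposition~\ref{prop:gap} gives $g(m)>2\eta$ once $C$ is large enough.

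Call a set $T$ of size $m$ \emph{heavy} if $R_T>\sqrt d+\eta$, and let
\[
D(X):=\min\{|S|: S\subseteq[N]\text{ intersects every heavy set}\}.
\]
If $X'$ differs from $X$ only in sample $i$, and $S$ intersects every heavy set of $X$, then $S\cup\{i\}$ intersects every heavy set of $X'$. So $D$ differs by at most $1$ on neighbors.

Suppose that the conclusion of Lemma~\ref{lem:subsets} holds. If $\mu=0$, then no set is heavy, and $D=0$. If $\|\mu\|\ge\alpha$, then every set of size $m$ is heavy, because $R_T\ge\sqrt d+g(m)-\eta>\sqrt d+\eta$. Any $k$ indices miss some set of size $m$, so $D>k$. Proposition~\ref{prop:score} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\begin{proof}
Let $P$ be the law of the dataset when $\mu=0$. Let $Q$ be its law when $\mu$ is first drawn uniformly from $\{\pm\alpha/\sqrt d\}^d$, so that $\|\mu\|=\alpha$. Then $dQ/dP=\BE_\mu\exp(\langle\mu,\sum_iX^{(i)}\rangle-N\alpha^2/2)$. With $\mu'$ an independent copy of $\mu$,
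\[
\kappa:=\log\BE_P\Big[\Big(\frac{dQ}{dP}\Big)^2\Big]=\log\BE\, e^{N\langle\mu,\mu'\rangle}=d\log\cosh\frac{N\alpha^2}{d}\le\min\Big(N\alpha^2,\frac{N^2\alpha^4}{2d}\Big).
\]

Let $\phi(X)\in[0,1]$ be the probability that the algorithm outputs $1$ on $X$, and let $f=\phi-\BE_P\phi$. Accuracy gives $\BE_Qf\ge1/3$, and privacy says that one sample changes $f$ by at most $\eps$. Apply Proposition~\ref{prop:mcd} once to the $N$ samples with $c=\eps$, and once to the dataset as a single variable with $c=1$. This gives $\BE_Pe^{\beta f}\le e^{\beta^2v/8}$, where $v=\min(1,N\eps^2)$. For $\beta>0$, Jensen's inequality and Cauchy--Schwarz now yield
\[
e^{\beta/3}\le\BE_Qe^{\beta f}\le\big(e^{\kappa}\,\BE_Pe^{2\beta f}\big)^{1/2}\le e^{\kappa/2+\beta^2v/4}.
\]
Taking $\beta=2/(3v)$ shows that $v\kappa\ge2/9$. Therefore
\[
\min(1,N\eps^2)\cdot\min\Big(N\alpha^2,\frac{N^2\alpha^4}{2d}\Big)\ge\frac29 .
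\]
Three of the four products on the left give
\[
\frac{d^{1/2}}{\alpha^2}\le\frac32N,\qquad
\frac{d^{1/3}}{\alpha^{4/3}\eps^{2/3}}\le\frac43N,\qquad
\frac1{\alpha\eps}\le\frac3{\sqrt2}N .
\]
Adding these, we obtain $F\le5N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

We begin with a relaxed count of the deletions needed to remove the large eigenvalues of a symmetric matrix $M\in\BR^{N\times N}$. Minimizing over $w\in\BR^N$ and symmetric $W\in\BR^{N\times N}$, define
\begin{equation}\label{eq:sdp}
D(M):=\min\Big\{\sum_{i=1}^N(1-w_i)\ :\ W\succeq ww^\top,\ \ W_{ii}\le1\text{ for all }i,\ \ W\circ M\preceq I\Big\}.
\end{equation}
The intended solution takes $w$ to be the indicator of the retained indices and $W=ww^\top$. The constraints force $|w_i|\le1$, so every term of the objective is nonnegative.

\begin{lemma}\label{lem:sdp}
\begin{enumerate}
\item If $M$ and $M'$ agree outside row $i$ and column $i$, then $|D(M)-D(M')|\le1$.
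\item If $M\preceq0$, then $D(M)=0$.
\item If $M\succeq-\Lambda I$ with $\Lambda>0$, and $M$ has a unit eigenvector $u$ with eigenvalue $\lambda\ge2$, then
\[
D(M)\ge\frac{\lambda}{4(\lambda+\Lambda)\|u\|_\infty^2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, take a solution for one matrix, and set $w_i$ and the $i$th row and column of $W$ to zero. The result is feasible for both matrices and costs at most $1$ more. For part 2, take $w=\one$ and $W=\one\one^\top$.

For part 3, we have $M+\Lambda I\succeq(\lambda+\Lambda)uu^\top$. Entrywise products of positive semidefinite matrices are positive semidefinite, so every feasible $(w,W)$ satisfies
\[
(1+\Lambda)I\succeq W\circ(M+\Lambda I)\succeq(\lambda+\Lambda)\,(ww^\top)\circ(uu^\top).
\]
Evaluating at $u$ and using $x^2\ge1-2(1-x)$, we get
\[
\frac{1+\Lambda}{\lambda+\Lambda}\ge\Big(\sum_iw_iu_i^2\Big)^2\ge1-2\sum_i(1-w_i)u_i^2\ge1-2\|u\|_\infty^2\sum_i(1-w_i).
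\]
Rearrange, and use $\lambda-1\ge\lambda/2$.
\end{proof}

We will apply this to the Gram matrix of the samples after appending the coordinate $\sqrt{s/N}$ to each, where $s:=N+6C_0\Delta$. Write
\[
B(X):=XX^\top+s\,qq^\top,\qquad L(X):=\lambda_{\max}(B(X)),\qquad h:=\sqrt N+\sqrt d .
\]
Let $X_t:=(I+t\,qq^\top)X$, which is the dataset $X$ translated so that its sample mean is multiplied by $1+t$. The next lemma is deterministic.

\begin{lemma}\label{lem:stretch}
Let $X$ be regular, and let $r=\|X^\top q\|$. Then $L(X)\le N+d+8C_0\Delta$, and for all $t\ge0$,
\[
L(X_t)\ge L(X)+\frac{h\,t\,r}{9C_0^2}.
\]
\end{lemma}
\begin{proof}
Write $L=L(X)$ and $\xi=X^\top q$. Let $u$ be a unit top eigenvector of $B(X)$, and let $b=\langle u,q\rangle$. Then $X_t^\top u=X^\top u+tb\,\xi$, and the identity $q^\top B(X)u=Lb$ reads $\langle\xi,X^\top u\rangle=(L-s)b$. Hence
\begin{equation}\label{eq:first}
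L(X_t)\ge u^\top B(X_t)u\ge L+2t\,b^2(L-s).
\end{equation}
To bound $b^2$ and $L-s$, note that for $a>0$ the matrix $XX^\top+a\,qq^\top$ has the same top eigenvalue as
\[
H_a:=[\sqrt a\,q,\ X]^\top[\sqrt a\,q,\ X]=\begin{pmatrix}a&\sqrt a\,\xi^\top\\ \sqrt a\,\xi&X^\top X\end{pmatrix}.
\]

Separating diagonal from off-diagonal blocks gives $\|H_N\|\le\max(N,\|X\|^2)+\sqrt N\,r\le N+d+2C_0\Delta$. Using \eqref{eq:floor} for the first inequality below, we find that
\[
N+d+5C_0\Delta\le q^\top B(X)q\le L=u^\top B(X)u\le N+d+2C_0\Delta+6C_0\Delta\,b^2 .
\]
Thus $b^2\ge1/2$ and $L\le N+d+8C_0\Delta$.

Next, the unit vector $\omega=\xi/r$ lies in the row space of $X$, so $\|X\omega\|^2\ge N+d-C_0\Delta$. Cauchy--Schwarz for the positive semidefinite form $LI-H_s$, applied to $(1,0)$ and $(0,\omega)$, gives
\[
s\,r^2\le(L-s)\big(L-\|X\omega\|^2\big)\le9C_0\Delta\,(L-s).
\]
Since $s/\Delta\ge h/\sqrt d$ and $r\ge\sqrt d/C_0$, we conclude that $L-s\ge hr/(9C_0^2)$. Substituting into \eqref{eq:first} proves the lemma.
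\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $K=C\log F$ for a large constant $C$, and let $N=\lceil KF\rceil$. On input $Y\in\BR^{N\times d}$, the algorithm does the following.
\begin{enumerate}
\item Draw a standard Gaussian matrix $X^\circ\in\BR^{N\times d}$, and set $\theta=(\sqrt{L(X^\circ)}+8)^2$.
\item For $M=B(Y)-\theta I$, compute a number $\tilde D\ge0$ with $D(M)-1\le\tilde D\le D(M)$.
\item Apply Proposition~\ref{prop:score} with the score $\tilde D$.
\end{enumerate}

\paragraph{Running time and privacy:}
By a Schur complement, \eqref{eq:sdp} is a semidefinite program. Its variables lie in $[-1,1]$. Its feasible region contains a ball of radius $1/\mathrm{poly}(N,\|M\|)$ around $w=0$, $W=I/(2+2\|M\|)$. So the ellipsoid method \cite{GLS88} performs step 2 deterministically, in time polynomial in $N$ and $\log(2+\|M\|)$, and hence in the size of the input. For fixed $X^\circ$, one sample affects only one row and column of $M$. By Lemma~\ref{lem:sdp}, $\tilde D$ differs by at most $2$ on neighbors.

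\paragraph{The null hypothesis:}
Write $Y=X+\one\mu^\top$, where $X$ is standard Gaussian. The quantity $\sqrt{L(X)}=\|[\sqrt s\,q,\ X]\|$ is $1$-Lipschitz in the entries of $X$. By Proposition~\ref{prop:gauss}, both it and $\sqrt{L(X^\circ)}$ are within $4$ of their common mean with probability at least $0.99$. In that case,
\begin{equation}\label{eq:theta}
L(X)\le\theta\le\big(\sqrt{L(X)}+16\big)^2 .
\end{equation}
If $\mu=0$, then \eqref{eq:theta} gives $M\preceq0$, so $\tilde D=0$.

\paragraph{The alternative hypothesis:}
Let $\|\mu\|\ge\alpha$. As in the lower bound of \cite{Nar22}, we separate the sample mean from the residuals. Write $X=q\xi^\top+Z$, where $\xi=X^\top q\sim\cN(0,I_d)$. The matrix $Z=(I-qq^\top)X$ is independent of $\xi$, and its law is invariant under orthogonal maps of $\BR^d$. Put $r=\|\xi\|$ and $t=\|\xi+\sqrt N\mu\|/r-1$. Then
\[
Y=q(\xi+\sqrt N\mu)^\top+Z\qquad\text{and}\qquad X_t=q\big((1+t)\xi\big)^\top+Z .
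\]
Given $\xi$, the vectors $\xi+\sqrt N\mu$ and $(1+t)\xi$ have equal length, so an orthogonal map carries one to the other. It follows that $YY^\top$ and $X_tX_t^\top$ have the same law. The algorithm uses only the Gram matrix, so we may analyze it with $M=B(X_t)-\theta I$.

Let $g=g(N)$. With probability at least $0.95$, all of the following hold.
\begin{itemize}
\item $X$ is regular, by Lemma~\ref{lem:regular}, and \eqref{eq:theta} holds.
\item $tr=\|\xi+\sqrt N\mu\|-\|\xi\|\ge g-40$, by two uses of Proposition~\ref{prop:length}.
\item $M$ has a unit top eigenvector $u$ with $\|u\|_\infty^2\le16(\log N)/N$. Here Lemma~\ref{lem:flat} applies to $B(Y)$, since $OY$ has the law of $Y$ whenever $O$ is orthogonal and fixes $q$.
\end{itemize}
By Proposition~\ref{prop:gap}, a large $C$ makes $g$ exceed any given constant. In particular, $t\ge0$. Lemma~\ref{lem:stretch} gives $L(X)=O(h^2)$, so \eqref{eq:theta} gives $\theta\le L(X)+O(h)$. Using Lemma~\ref{lem:stretch} again,
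\[
\lambda_{\max}(M)=L(X_t)-\theta\ge\frac{h(g-40)}{9C_0^2}-O(h)\ge\frac{hg}{18C_0^2}\ge2 .
\]
Since $(I+t\,qq^\top)^2\succeq I$, the bound \eqref{eq:floor} passes from $X$ to $X_t$. Also,
\[
\theta-d+C_0\Delta\le N+9C_0\Delta+O(h)=O(h\sqrt N).
\]
So $M\succeq-\Lambda I$ for some positive $\Lambda=O(h\sqrt N)$. The bound in part 3 of Lemma~\ref{lem:sdp} is increasing in $\lambda$, and $g\le\sqrt N$. Together with Proposition~\ref{prop:gap}, this yields
\[
D(M)=\Omega\Big(\frac{hg}{hg+h\sqrt N}\cdot\frac N{\log N}\Big)=\Omega\Big(\frac{g\sqrt N}{\log N}\Big)=\Omega\Big(\frac{K}{\eps\log N}\Big).
\]
As $\log N=O(\log C+\log F)$, a large enough $C$ makes $D(M)\ge k+1$, and so $\tilde D\ge k$. Proposition~\ref{prop:score} completes the proof.
\end{proof}

\begin{remark}
The running time can be made polynomial in $N$ and $d$ alone. Cap $\theta$ at $(N+d)^2$, and first project each sample onto the ball of radius $4(N+d)$, which does not affect privacy. When $X$ is regular and \eqref{eq:theta} holds, we have $\|X\|\le N+d$ and $\theta=O(N+d)$. If $\|\mu\|\le2(N+d)$, then nothing changes. Otherwise, every projected sample has length at least $N+d$. Then $M_{ii}\ge4$ for all $i$, which forces $w_i\le1/2$ and $D(M)\ge N/2\ge k+1$.
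\end{remark}

\end{document}
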